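# Counting the b-invariant edges of a brick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho, Lucchesi and Murty (2002) proved Lovász's conjecture that every brick, with three exceptions, has a *b-invariant* edge, that is, an edge whose deletion leaves a matching covered graph with exactly one brick. Such edges underlie the generation theorems for bricks. Their number is known to be linear in the order for several classes, and the same authors conjectured a linear bound for the thin edges of braces.

We show that no such bound holds for bricks: there are arbitrarily large planar bricks with at most four b-invariant edges, and hence with at most four thin edges.

We then determine the density at which a linear bound starts to hold. We develop an induction tool that keeps track of b-invariant edges, and use it to prove that at most $4n-2$ edges of a brick of order $2n$ fail to be b-invariant. For every $n\ge 6$, some brick has at least $4n-5$ such edges.

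## 1 Matching covered graphs

Our graphs are finite and have no loops, but they may have multiple edges. Results quoted without a reference may be found in Lovász and Plummer [10] or Lovász [9]. As in [7], we write $n_G:=|V(G)|/2$ and $m_G:=|E(G)|$.

For $X\subset V(G)$, let $\overline X:=V(G)-X$, and let $\partial(X)$ be the set of edges between $X$ and $\overline X$. The graph $G/X$ arises by shrinking $X$ to one vertex, and its edges are regarded as edges of $G$. We call $G/X$ and $G/\overline X$ the *contractions* of $\partial(X)$. The *surplus* of a stable set $S$ is $|N(S)|-|S|$, where $N(S)$ is its set of neighbors.

A connected graph with at least one edge is *matching covered* if each edge lies in a perfect matching. A cut $\partial(X)$ is *tight* if every perfect matching has exactly one edge in it, and *nontrivial* if $|X|,|\overline X|\ge 2$. A matching covered graph with no nontrivial tight cut is a *brace* if it is bipartite, and a *brick* if it is not. Repeatedly contracting nontrivial tight cuts decomposes a matching covered graph $G$ into bricks and braces. Lovász [9] showed that the number $b(G)$ of bricks does not depend on the choices made.

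**Proposition 1.1.** *Let $G_1$ and $G_2$ be the contractions of a cut $C$ of a graph $G$.*

1. *If $G_1$ and $G_2$ are matching covered, then so is $G$.*
2. *If $G$ is matching covered and $C$ is tight, then $G_1$ and $G_2$ are matching covered and $b(G)=b(G_1)+b(G_2)$.*
3. *A matching covered graph $G$ is bipartite if and only if $b(G)=0$.* ∎

**Proposition 1.2.** *A bipartite graph with color classes $A$ and $B$, where $|A|=|B|\ge 2$, is matching covered if and only if $|N(S)|>|S|$ for every nonempty proper subset $S$ of $B$.* ∎

### 1.1 Bricks and near-bricks

A graph is *bicritical* if deleting any two vertices leaves a graph with a perfect matching. Edmonds, Lovász and Pulleyblank [6] proved the following.

**Theorem 1.3.** *A graph of order at least four is a brick if and only if it is 3-connected and bicritical.*

**Corollary 1.4.** *Every nonempty stable set of a brick has surplus at least two.* ∎

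A *near-brick* is a matching covered graph $J$ with $b(J)=1$. The perfect matching polytope of a matching covered graph $G$ has dimension $m_G-2n_G+1-b(G)$; see [6]. Comparing it with its face $x_e=0$ gives $b(G)\le b(G-e)$ whenever both graphs are matching covered. In particular, we have the following.

**Proposition 1.5.** *If $G-e$ is a near-brick and $e$ lies in a perfect matching of $G$, then $G$ is a near-brick.* ∎

For vertices $x,y$ of a matching covered graph $J$, write $x\sim y$ if $x=y$ or $J-x-y$ has no perfect matching. The next result is due to Kotzig and Lovász.

**Theorem 1.6.** *The relation $\sim$ is an equivalence relation. Each class $B$ is stable, and $J-B$ has exactly $|B|$ components, all of them factor-critical.*

Every nonempty stable set of a near-brick has surplus at least one. Indeed, a set $S$ of surplus zero would be matched onto $N(S)$ by every perfect matching, and this would force the graph to be bipartite. We give a name to the extremal sets; their neighborhoods are the special barriers of [3].

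**Definition 1.7 [Pocket].** A *pocket* of a near-brick is a nonempty stable set $I$ of surplus one. Its *span* is $I\cup N(I)$.

**Proposition 1.8.** *Let $J$ be a near-brick.*

1. *Let $I$ be a pocket with span $X$. Then $N(I)$ lies in one class of $\sim$, the cut $\partial(X)$ is tight, $J/\overline X$ is bipartite, and $J/X$ is a near-brick.*
2. *If $\partial(X)$ is tight, $|X|\ge 3$ and $J/\overline X$ is bipartite, then $X$ is the span of a pocket. Thus a near-brick without pockets is a brick.*

*Proof.* Deleting two vertices of $N(I)$ leaves $I$ with too few neighbors, so $N(I)$ lies in one class and is stable. Every perfect matching matches $I$ into $N(I)$, and matches the one remaining vertex of $N(I)$ out of $X$. The rest of (1) follows from Proposition 1.1. In (2), the pocket is the color class of the contraction vertex with that vertex removed. ∎

### 1.2 Lovász's Conjecture

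An edge $e$ of a near-brick $J$ is *b-invariant* if $J-e$ is also a near-brick. Carvalho, Lucchesi and Murty [2] proved the following conjecture of Lovász.

**Theorem 1.9.** *Every brick other than $K_4$, the triangular prism and the Petersen graph has a b-invariant edge.*

An edge $e$ of a brick $G$ is *thin* if $G-e$ is matching covered and bicontracting its vertices of degree two yields a brick. Every thin edge is b-invariant. The existence of thin edges is the content of the brick generation theorems of Carvalho, Lucchesi and Murty [3] and of Norine and Thomas [14]. These correspond to McCuaig's theorem for braces [12].

### 1.3 Counting b-invariant edges

An inductive proof often needs an edge that avoids some given part of the graph, so it matters how many choices there are. The earlier results all suggest that there are many.

- A brick $G$ of maximum degree $\Delta$ has at least $\Delta-2$ edges $e$ such that $G-e$ is matching covered [1].
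- With a few exceptions, $G$ has at least $n_G$ b-invariant edges if it is solid [4], or if it is cubic and essentially 4-edge-connected [8, 11].
- Carvalho, Lucchesi and Murty [5] conjectured that every brace has linearly many thin edges; see [15] for recent work on this.

For general bricks, the known lower bound in terms of the order is two, with four exceptions [2]. Our first result shows that no bound growing with the order or with the maximum degree is possible. In particular, the analogue for bricks of the conjecture in [5] is false.

**Theorem 1.10.** *Let $\alpha,\beta\ge 0$ be integers with $\alpha+\beta\ge 3$. There is a simple brick $G$ with $n_G=\alpha+2\beta+3$ and $m_G=4n_G-1-\beta$ that has at most four b-invariant edges. It is planar when $\alpha=0$.*

Dense bricks behave differently. Norine and Thomas [13] proved that a minimal brick of order $2n\ge 10$ has at most $5n-7$ edges. Every edge outside a spanning minimal brick is b-invariant, so at most $5n-7$ edges are not. Our second result finds the true threshold.

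**Theorem 1.11 [Main Theorem].** *Every brick $G$ has at least $m_G-4n_G+2$ b-invariant edges.*

Equality holds for $K_4$. By Theorem 1.10 with $\beta=0$, the bound is within three of the truth for every $n_G\ge 6$.

The obstacle to a direct induction is that deleting one b-invariant edge may create arbitrarily many new ones. Fabres, Kothari and Carvalho [7] met a similar difficulty for minimal braces, and showed that the newly deletable edges lie next to the deleted edge. In our setting they need not be close to it. We show instead that a well-chosen second deletion disposes of nearly all of them.

The Main Theorem gives no information when the average degree is below four. Theorem 1.10 rules out a linear bound for average degrees between $7/2$ and $4$. We have not been able to decide whether one holds below $7/2$, or for all cubic bricks.

**Organization of this paper:** Section 2 contains the proof of Theorem 1.10. In Section 3 we establish the induction tool (Theorem 3.8). In Section 4 we apply it to prove the Main Theorem.

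## 2 Bricks with few b-invariant edges

Fix two vertices $s$ and $t$, called *hubs*. We use two kinds of *blocks*, each with a left and a right *port*.

- A *tooth* is an edge $pr$, where $r$ is joined to both hubs. The vertex $p$ is both the left and the right port.
- A *diamond* is a 4-cycle $(a,c,b,d)$, where $c$ is joined to $s$ and $d$ is joined to $t$. The left port is $a$ and the right port is $b$.

**Definition 2.1 [Necklace].** Take disjoint blocks $Q_0,Q_1,\dots,Q_{k+1}$, where $k\ge 3$ and the *end blocks* $Q_0$ and $Q_{k+1}$ are teeth. For $0\le i\le k$, join the right port of $Q_i$ to the left port of $Q_{i+1}$ by an edge, called a *link*. Finally, join the port of each end block to both hubs. The resulting graph is a *necklace*.

Suppose that the blocks $Q_1,\dots,Q_k$, which we call *middle blocks*, comprise $\alpha$ teeth and $\beta$ diamonds. Then $n_G=\alpha+2\beta+3$ and $m_G=4\alpha+7\beta+11=4n_G-1-\beta$. If $\alpha=0$, we obtain a plane drawing by placing the blocks along a line, with $s$ above it and $t$ below it. Theorem 1.10 thus follows from Propositions 2.2 and 2.4 below.

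**Proposition 2.2.** *Every necklace $G$ is a brick.*

*Proof.* We first prove that $G$ is bicritical. Each block has a perfect matching, so $G-s-t$ has one. We also use this matching for every block not mentioned below.

Let $h$ be either hub, and let $w$ be a vertex of a block $Q_i$. If $w$ is a port, or if $Q_i$ is an end block, then $(Q_i-w)+h$ has a perfect matching.

Otherwise, choose a side, left or right, and let $z$ be the port of $Q_i$ on that side. Then $Q_i-w-z$ has a perfect matching. Match $z$ along the link on that side to a port $z'$ of the adjacent block $Q'$, and use a perfect matching of $(Q'-z')+h$.

Thus the deletion of $w$ can always be repaired using a prescribed hub and at most one adjacent block, on a prescribed side. This deals with the deletion of $w$ and a hub. It also deals with two vertices in different blocks: repair the left one leftwards with $s$, and the right one rightwards with $t$.

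Now consider two vertices of the same block.

- If they are adjacent, then the rest of the block has a perfect matching. Match the two vertices of another end block to $s$ and $t$.
- If they are the vertices $a,b$ of a diamond, use the edges $cs$ and $dt$.
- If they are the vertices $c,d$ of a diamond, match $a$ and $b$ along their links. Complete the two adjacent blocks with $s$ and $t$.

It remains to show that $G-Z$ is connected whenever $|Z|=2$. This is clear for $Z=\{s,t\}$. For any other vertex $w$, each component of $G-s-t-w$ has a neighbor of each hub. This settles the case in which $Z$ contains exactly one hub.

Suppose that $Z$ contains no hub. The hubs have at least four common neighbors, so they lie in one component of $G-Z$. The only other vertices with no hub as a neighbor are the ports of middle blocks. Each such port has three paths to $\{s,t\}$ with disjoint interiors, one through each of its edges. Hence $G-Z$ is connected, and Theorem 1.3 applies. ∎

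**Lemma 2.3.** *Let $y$ and $z$ be two vertices of a matching covered graph $J$. Suppose that $V(J)-y-z$ is partitioned into sets $L$ and $R$ with no edge between them, and that $J[L+y]$ and $J[R+y]$ are both nonbipartite. Then $b(J)\ge 2$.*

*Proof.* Let $X$ be whichever of $L$ and $L+y$ is odd. Every edge of $\partial(X)$ meets $\{y,z\}$. A perfect matching therefore has at most two edges in $\partial(X)$, and by parity it has exactly one. One contraction contains a copy of $J[L+y]$, and the other a copy of $J[R+y]$. Now apply Proposition 1.1. ∎

**Proposition 2.4.** *Every b-invariant edge of a necklace $G$ joins a hub to the port of an end block.*

*Proof.* Suppose that $e$ is some other edge and that $G-e$ is a near-brick. Each end block forms a triangle with each hub. Hence, if $e$ is a link, Lemma 2.3 with $y:=s$ and $z:=t$ gives a contradiction.

Next suppose that $e$ is an edge of a middle block, or joins one to a hub. Up to symmetry, there are four cases. In each of them, the table exhibits a pocket $I$ of $G-e$. Shrink its span to a vertex $x$. By Proposition 1.8, the resulting graph $J$ is a near-brick.

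| block | $e$ | $I$ | $N_{G-e}(I)$ | $y$ | $z$ |
|---|---|---|---|---|---|
| tooth | $rp$ | $\{r\}$ | $\{s,t\}$ | $x$ | $p$ |
| tooth | $rs$ | $\{r\}$ | $\{p,t\}$ | $s$ | $x$ |
| diamond | $ca$ | $\{c\}$ | $\{b,s\}$ | $t$ | $x$ |
| diamond | $cs$ | $\{c,d\}$ | $\{a,b,t\}$ | $s$ | $x$ |

In every case $\{y,z\}$ separates the two end blocks in $J$, and each end block forms a triangle with $y$. This contradicts Lemma 2.3.

Finally, by symmetry, suppose that $e$ is incident with the vertex $r$ of the end block $Q_0=pr$. If $e=rs$, then $\{r\}$ is a pocket whose neighborhood $\{p,t\}$ is not stable, which is impossible. The case $e=rt$ is symmetric.

If $e=rp$, shrink the span $\{r,s,t\}$ to a vertex $y$, and let $z$ be the right port of $Q_k$. Then $\{y,z\}$ separates $Q_1\cup Q_2$ from $Q_{k+1}$. The former contains a path that forms a 5-cycle with $y$, and the latter forms a triangle with $y$. Again Lemma 2.3 gives a contradiction. ∎

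## 3 An induction tool for b-invariant edges

### 3.1 Pairs of pockets

**Lemma 3.1.** *Let $I_1$ and $I_2$ be pockets of a near-brick whose neighborhoods meet. Then $I_1\cup I_2$ is a pocket, and $|N(I_1)\cap N(I_2)|=|I_1\cap I_2|+1$. In particular, $I_1\cap I_2$ is empty or a pocket.*

*Proof.* The set $N(I_1)\cup N(I_2)$ lies in one class of $\sim$, so it is stable. An edge between $I_1$ and $I_2$ would have both ends in this set. Hence $I_1\cup I_2$ is stable.

We have $|N(I_1)\cap N(I_2)|\ge|I_1\cap I_2|+1$. This holds by hypothesis if $I_1\cap I_2$ is empty, and otherwise because that set has positive surplus. Thus $I_1\cup I_2$ has surplus at most one, and equality must hold throughout. ∎

**Lemma 3.2.** *Let $P$ and $I$ be pockets of a near-brick $J$ such that $N(P)$ meets $I$. Shrink the span $X$ of $I$ to a vertex $x$. Put $P':=(P-X)+x$ if $N(I)\subseteq P$, and $P':=P-X$ otherwise. Then $P'$ is either empty or a pocket of $J/X$ with neighborhood $N(P)-I$.*

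*Proof.* A vertex of $N(P)\cap I$ is adjacent to a vertex of $N(I)$. Hence $N(P)$ and $N(I)$ lie in different classes of $\sim$. They are thus disjoint, and so are $P$ and $I$.

Let $A:=P\cap N(I)$ and $C:=N(P)\cap I$. In both cases of the definition, $P'$ is stable in $J/X$ and its neighbors lie in $N(P)-I$. This last set has $|P|+1-|C|$ elements. Since $J/X$ is a near-brick, it suffices to show that $|P'|\ge|P|-|C|$.

If $A=N(I)$, then $C=I$ and $|P'|=|P|-|C|$. Otherwise $|P'|=|P|-|A|$, and we need $|A|\le|C|$. This is clear if $C=I$. If $C\ne I$, it holds because $I-C$ has positive surplus and all its neighbors lie in $N(I)-A$. ∎

### 3.2 Reductions

Throughout this subsection and the next, $G$ is a brick and $e=uv$ is a b-invariant edge of $G$.

A *reduction* of $G$ at $e$ is a possibly empty collection $\mathcal I$ of pockets of $G-e$ with disjoint spans, such that shrinking each span in $G-e$ yields a brick $G'$. The vertices of these pockets are the *inner vertices* of the reduction.

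For $I\in\mathcal I$, we take $N(I)$ in $G-e$. We let $x_I$ be the vertex of $G'$ that represents the span $X$ of $I$, and we let $H_I$ be the bipartite graph $(G-e)/\overline X$. The edges of $G$ missing from $G'$ are $e$ and the edges incident with inner vertices. Moreover, $n_G-n_{G'}$ equals the number of inner vertices.

The following is a variant of the description of $G-e$ given in [3].

**Lemma 3.3.**

1. *A reduction at $e$ exists. It may be chosen so that one of its spans contains the span of any prescribed pocket of $G-e$.*
2. *Every pocket $I$ of $G-e$ contains an end of $e$, and $N(I)$ contains none. In particular, $|\mathcal I|\le 2$.*
3. *If $I\in\mathcal I$ contains exactly $\varepsilon$ ends of $e$, then every perfect matching of $G$ through $e$ has exactly $1+\varepsilon$ edges at $x_I$ in $G'$.*

*Proof.* (1) Consider the collections of pockets with disjoint spans that satisfy the prescription, if there is one. Choose such a collection for which the shrunken near-brick $J^*$ has least order.

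Suppose that $J^*$ has a pocket, with span $Y$. Let $Y^+$ be the corresponding vertex set of $G-e$. Then $\partial(Y^+)$ is tight, and $b((G-e)/Y^+)=b(J^*/Y)=1$. The other contraction is therefore bipartite, and $Y^+$ is a span by Proposition 1.8. Using it in place of the spans that it contains contradicts our choice. Hence $J^*$ is a brick.

(2) Suppose that $I$ contains no end of $e$, or that it contains one end while $N(I)$ contains the other. Then $I$ is a stable set of surplus one in $G$, contrary to Corollary 1.4.

(3) The other $|I|-\varepsilon$ vertices of $I$ are matched into $N(I)$, which is stable in $G$. The remaining $1+\varepsilon$ vertices of $N(I)$ are matched out of the span. ∎

Now fix a reduction $\mathcal I$, with brick $G'$. Proposition 1.1 yields the following, for any set $D$ of edges of $G-e$.

> (∗) If $G'-D$ is a near-brick and each $H_I-D$ is matching covered, then $G-e-D$ is a near-brick.

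**Lemma 3.4.** *For every edge $h$ of $G'$ and every $I\in\mathcal I$, the graph $H_I-h$ is matching covered. Consequently, every b-invariant edge of $G'$ is b-invariant in $G-e$.*

*Proof.* We may assume that $h$ is an edge of $H_I$, so that it is incident with the contraction vertex $\overline x$ of $H_I$. Suppose that $H_I-h$ is not matching covered. By Proposition 1.2, some nonempty $S\subset N(I)$ has exactly $|S|$ neighbors in $I$, and $h$ is the only edge between $S$ and $\overline x$. No end of $e$ lies in $S$. Hence $S$ is a stable set of surplus one in $G$, a contradiction. The second assertion follows from (∗). ∎

**Lemma 3.5.** *Let $p$ be an inner vertex of degree at least four in $G$. Then all but at most one of the edges of $G-e$ at $p$ are b-invariant in $G-e$.*

*Proof.* Let $p\in I$. Suppose that $g_1=pb_1$ and $g_2=pb_2$ are two edges that are not b-invariant in $G-e$. By (∗), neither $H_I-g_1$ nor $H_I-g_2$ is matching covered.

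For $i\in\{1,2\}$, Proposition 1.2 gives a set $S_i\subset N(I)$ of surplus one in $H_I$ such that $g_i$ is the only edge between $S_i$ and $p$. By Corollary 1.4, the contraction vertex $\overline x$ is a neighbor of $S_i$.

Let $T_i:=(I-N_{H_I}(S_i))+p$. Then $|T_i|=|N(I)|-|S_i|$, and the neighbors of $T_i$ lie in $(N(I)-S_i)+b_i$. Thus $T_i$ is a pocket of $G-e$, and $g_i$ is the only edge between $b_i$ and $T_i$. In particular, $b_1\ne b_2$.

By Lemma 3.1, $T:=T_1\cap T_2$ is a pocket. Neither $b_1$ nor $b_2$ is a neighbor of $T-p$, so $T-p$ has at most $|T-p|$ neighbors. Hence $T=\{p\}$. It follows that $g_1$ and $g_2$ are the only edges at $p$ in $G-e$, contrary to the hypothesis. ∎

### 3.3 Released edges

We say that $e$ *depends* on an edge $f\neq e$ if every perfect matching of $G$ through $e$ contains $f$.

**Lemma 3.6.** *Let $f$ be a b-invariant edge of $G-e$.*

1. *If $e$ does not depend on $f$, then $f$ is b-invariant in $G$.*
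2. *If $e$ depends on $f$, then among the pockets of $G-e-f$ whose neighborhoods contain $u$ and $v$, there is one, denoted $P_f$, that contains all the others. It contains an end of $f$.*

*Proof.* Part (1) is Proposition 1.5 applied to $G-f$.

For (2), let $J:=G-e-f$. Then $u\sim v$ in $J$; let $B$ be their class. Every component of $J-B$ is a shore of a tight cut. Each component with more than one vertex is factor-critical, and so contains an odd cycle. Since $b(J)=1$, there is exactly one such component. The other $|B|-1$ components form a pocket with neighborhood $B$.

Lemma 3.1 now gives $P_f$. The edge $e$ has no end in $P_f$, so $f$ has one by Corollary 1.4. ∎

An edge is *released* by the reduction if it is b-invariant in $G'$ and $e$ depends on it. Let $R$ be the set of released edges. By Lemmas 3.4 and 3.6, every b-invariant edge of $G'$ outside $R$ is b-invariant in $G$, and $P_f$ is defined for every $f\in R$.

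**Lemma 3.7.** *Choose $f\in R$ with $|P_f|$ maximum. If $g\in R-f$ and $G-e-f-g$ is a near-brick, then $g$ has an end in $P_f$.*

*Proof.* Let $J:=G-e-f-g$. Both $P_f$ and $P_g$ are pockets of $J$. Their neighborhoods are unchanged, since a surplus cannot drop below one, and both neighborhoods contain $u$ and $v$. By Lemma 3.1, $P_f\cap P_g$ is nonempty, and both it and $P_f\cup P_g$ are pockets of $J$.

Suppose that $g$ has no end in $P_f$. Then neither $e$ nor $g$ has an end in $P_f\cap P_g$. By Corollary 1.4, $f$ has an end there. Since $P_g$ is a pocket of $J+f=G-e-g$, the other end of $f$ lies in $N_J(P_g)$.

Consequently $P_f\cup P_g$ is a pocket of $G-e-g$, and so $P_f\subseteq P_g$. The inclusion is proper, because $g$ has an end in $P_g$. This contradicts the choice of $f$. ∎

### 3.4 The induction tool

Suppose that $f\in R$, and that a reduction of $G'$ at $f$ yields a brick $G''$. We call a released edge $g$ *stray* if one of the following holds:

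- $g=f$, and the second reduction has no inner vertex;
- $g$ is a b-invariant edge of $G''$.

**Theorem 3.8.** *Let $\mathcal I$ be a reduction of a brick $G$ at a b-invariant edge $e$, with brick $G'$, and suppose that it releases at least one edge. Then one can choose a released edge $f$, a reduction of $G'$ at $f$, and a vertex $z_I\in N(I)$ for each $I\in\mathcal I$ with $|I|=1$, so that every stray edge has an end*

1. *in $N(I)$ for some $I\in\mathcal I$ with $|I|\ge 2$, or*
2. *at $z_I$ for some $I\in\mathcal I$ with $|I|=1$.*

*Proof.* Choose $f$ as in Lemma 3.7. Let $U$ be the union of the spans of $\mathcal I$, and put
$$P':=(P_f-U)\cup\{x_I : I\in\mathcal I,\ N(I)\subseteq P_f\}.$$

Each $I\in\mathcal I$ is a pocket of $G-e-f$. It contains an end of $e$, and that end lies in $N(P_f)$. We apply Lemma 3.2 once for each member of $\mathcal I$. For a second application, note that the other end of $e$ stays in the neighborhood after the first. We conclude that $P'$ is empty or a pocket of $G'-f$.

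If $P'$ is a pocket, use Lemma 3.3 to choose the reduction at $f$ so that one of its spans contains the span of $P'$. Otherwise, choose any reduction at $f$. In either case, no stray edge has an end in $P'$.

If $|I|=1$, then $N(I)$ has two vertices. If exactly one of them lies in $P_f$, let it be $z_I$. Otherwise choose $z_I\in N(I)$ arbitrarily.

Now let $g$ be a stray edge for which (1) fails. We claim that $g$ has an end in $P_f$. For $g=f$, this is Lemma 3.6.

So let $g$ be b-invariant in $G''$. By Lemma 3.4, applied to the second reduction, $G'-f-g$ is a near-brick. We check that each $H_I-f-g$ is matching covered.

- If $|I|\ge 2$, then $g$ is not an edge of $H_I$, and Lemma 3.4 applies.
- If $|I|=1$, then $H_I$ is a 4-cycle, possibly with multiple edges. As $G$ is 3-connected, each vertex of $N(I)$ has at least two edges to the contraction vertex. The edges $f$ and $g$ lie in a common perfect matching of $G$, so deleting them removes at most one edge at each such vertex.

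By (∗), $G-e-f-g$ is a near-brick. The claim now follows from Lemma 3.7.

Let $z$ be an end of $g$ in $P_f$. Since $g$ has no end in $P'$, we have $z\in U$. Since $g$ is an edge of $G'$, we have $z\in N(I)$ for some $I\in\mathcal I$. Here $|I|=1$, because (1) fails. Also $N(I)\not\subseteq P_f$, because $x_I\notin P'$. Hence $z=z_I$, and (2) holds. ∎

## 4 An application

We now use Theorem 3.8 to bound the number of edges that are not b-invariant.

*Proof of the Main Theorem (1.11).* We construct bricks $G=G_0,G_1,\dots,G_\ell$. The brick $G_{i+1}$ is obtained by a reduction $\mathcal I_i$ of $G_i$ at a b-invariant edge $e_i$; we call this *step $i$*.

If step $i$ releases an edge, we choose step $i+1$ and the vertices $z_I$ as in Theorem 3.8. Otherwise these choices are arbitrary, as is step $0$. We stop when $G_\ell$ has no b-invariant edge. By Theorem 1.9, $G_\ell$ is $K_4$, the triangular prism or the Petersen graph. Thus
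$$m_{G_\ell}\le 4n_{G_\ell}-2 .$$

Let $j_i:=n_{G_i}-n_{G_{i+1}}$ be the number of inner vertices of step $i$. Put $\delta_i:=1$ if both ends of $e_i$ are inner vertices, and $\delta_i:=0$ otherwise. Fix a perfect matching $M_i$ of $G_i$ through $e_i$. It contains every edge on which $e_i$ depends.

We associate two sets of edges with step $i$. The set $Y_i\subseteq M_i$ consists of the following edges:

- for each $I\in\mathcal I_i$ with $|I|=1$, the edge of $M_i$ at $z_I$;
- for each $I\in\mathcal I_i$ with $|I|\ge 2$, all edges of $M_i$ at $x_I$.

By Lemma 3.3(3), a pocket $I$ contributes at most $|I|$ edges, unless it contains both ends of $e_i$. In that case it contributes three edges, and $3\le|I|+1$. Together with Theorem 3.8, this gives the following.

> **4.1.** We have $|Y_i|\le j_i+\delta_i$. Every stray edge released by step $i$ lies in $Y_i$. Each vertex of $G_{i+1}$ is incident with at most one edge of $M_i-Y_i$.

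Next, for each inner vertex $p$ of step $i$, we define a set $Z(p)$ of at most three edges of $G_i$. If $p$ has degree three in $G_i$, then $Z(p)$ consists of all its edges. Otherwise, $Z(p)$ consists of those of the following that exist:

- the edge of $M_i$ at $p$;
- the edge of $G_i-e_i$ at $p$ that is not b-invariant in $G_i-e_i$ (see Lemma 3.5);
- for $i\ge 1$, the edge of $M_{i-1}-Y_{i-1}$ at $p$ (see statement 4.1).

Let $Z_i$ be the union of these sets. If $p$ is an end of $e_i$, then $e_i\in Z(p)$. Hence $|Z_i|\le 3j_i-\delta_i$, and so
$$|Y_i|+|Z_i|\le 4j_i .$$

> **4.2.** Every edge $g$ that is not b-invariant in $G$ lies in $E(G_\ell)$, or in $Y_i\cup Z_i$ for some $i$.

To prove this, suppose that $g\notin E(G_\ell)$, and let $k$ be the step at which $g$ disappears. Thus either $g=e_k$, or $g$ is incident with an inner vertex of step $k$. Let $i\le k$ be the largest index such that $g$ is not b-invariant in $G_i$.

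First suppose that $i=k$. Then $g\ne e_k$, so $g$ is incident with an inner vertex $p$. By Lemma 3.6, either $g$ is not b-invariant in $G_k-e_k$, or $g\in M_k$. In both cases $g\in Z(p)$.

Now suppose that $i<k$. Then $g$ is b-invariant in $G_{i+1}$ but not in $G_i$. Hence $g$ is released by step $i$, and $g\in M_i$. We may assume that $g\notin Y_i$, so that $g$ is not stray.

If $k\ge i+2$, then $g$ is b-invariant in $G_{i+2}$ by the choice of $i$, and so it is stray. Thus $k=i+1$.

The edge $g$ is incident with an inner vertex $p$ of step $k$. This is clear if $g\ne e_k$. If $g=e_k$, then step $k$ has an inner vertex because $g$ is not stray, and Lemma 3.3(2) applies. Since $g\in M_{k-1}-Y_{k-1}$, we have $g\in Z(p)$. This proves statement 4.2.

Consequently, the number of edges of $G$ that are not b-invariant is at most
$$m_{G_\ell}+\sum_{i=0}^{\ell-1}4j_i\ \le\ (4n_{G_\ell}-2)+4(n_G-n_{G_\ell})\ =\ 4n_G-2 .$$
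This completes the proof of the Main Theorem. ∎

Combining Theorems 1.10 and 1.11 shows that average degree four is the exact threshold.

**Corollary 4.3.**

1. *In a brick of average degree $d>4$, the proportion of b-invariant edges exceeds $1-4/d$.*
2. *For every real $d$ with $7/2\le d\le 4$, there are simple bricks, with order tending to infinity and average degree tending to $d$, that have at most four b-invariant edges each.* ∎
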